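\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\hatQ}{\widehat{Q}}
\newcommand{\hatN}{\widehat{N}}
\newcommand{\hatG}{\widehat{G}}
\newcommand{\mulog}{\mu_{\log}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[A short proof of the limit theorem for gaps]
{A short proof of the limit theorem for gaps\\ in sampling from a residual allocation model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a sample of size $n$ from a residual allocation model, or Bernoulli
sieve, with i.i.d.\ factors distributed like $H$, where $-\log(1-H)$ is
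non-lattice with finite mean. Pitman and Yakubovich, extending a theorem of
Gnedin, Iksanov and Roesler, showed that the counts, tail counts and gaps of the
sample, read down from its maximum, converge jointly to functionals of an
increasing Markov chain. This article gives a short proof which needs no point
processes, no theory of time reversal, and no appeal to the renewal theorem.
After Poissonization, the probability of a given final pattern of counts is a
bounded Lipschitz solution of a renewal equation. Its limit is found by applying
one telescoping identity to this solution and to its square.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $H,H_1,H_2,\ldots$ be i.i.d.\ random variables with values in $(0,1)$. The
\emph{residual allocation model} with these factors, or \emph{Bernoulli sieve}
\cite{G04}, is the random probability distribution
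\[
P_b:=H_b\prod_{i=1}^{b-1}(1-H_i)\qquad(b=1,2,\ldots).
\]
Let $X_1,\ldots,X_n$ be conditionally i.i.d.\ with this distribution, and think
of $X_i$ as the box which receives ball $i$. Write
$X_{1:n}\le\cdots\le X_{n:n}=:M_n$ for the order statistics, and $N_{b:n}$ for
the number of balls in box $b$, which is $0$ for $b\le0$. Starting from the last
occupied box, define the \emph{reversed counts} and \emph{reversed tail counts}
\[
\hatN_{k:n}:=N_{M_n-k:n},\qquad
\hatQ_{k:n}:=\hatN_{0:n}+\cdots+\hatN_{k:n}\qquad(k=0,1,\ldots).
\]
Put
\[
\mu_{i,j}:=\E H^i(1-H)^j,\qquad \xi:=-\log(1-H),\qquad \mulog:=\E\xi,
\]
and call $\xi$ \emph{non-lattice} if $\P(\xi\in d\Z)<1$ for every $d>0$. The
first limit theorem for the whole sequence of reversed counts was the following.
Its formula is given here as corrected in \cite{PY}.

\begin{theorem}[Gnedin, Iksanov and Roesler {\cite[Theorem 2.1]{GIR}}]
\label{thm:gir}
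If $\xi$ is non-lattice and $\mulog<\infty$, then for all integers $n_0\ge1$ and
$n_1,\ldots,n_k\ge0$
\[
\lim_{n\to\infty}\P(\hatN_{i:n}=n_i,\ 0\le i\le k)
=\frac{(n_0+\cdots+n_k-1)!}{\mulog\,n_0!\cdots n_k!}
\prod_{i=0}^k\mu_{n_i,\,n_0+\cdots+n_{i-1}} .
\]
\end{theorem}

Pitman and Yakubovich recognized a Markov chain in this limit, and extended the
result to the \emph{reversed gaps}
\[
\hatG_{j:n}:=X_{n-j+1:n}-X_{n-j:n}\qquad(1\le j\le n;\ X_{0:n}:=1).
\]
Their main theorem, which contains Theorem \ref{thm:gir}, is the subject of this
article.

\begin{theorem}[Pitman and Yakubovich {\cite[Theorem 1.2]{PY}}]
\label{thm:main}
Assume that $\xi$ is non-lattice and $\mulog<\infty$. Let
$Q_\bullet=(Q_0,Q_1,\ldots)$ be the Markov chain on $\{1,2,\ldots\}$ with initial
law and transition probabilities
\begin{equation}\label{eq:chain}
\P(Q_0=m)=\frac{\mu_{m,0}}{m\,\mulog},\qquad
p_{\ell,n}:=\binom{n-1}{\ell-1}\mu_{n-\ell,\ell}\quad(1\le\ell\le n).
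\end{equation}
Define its increments and occupation counts by
\[
N_0:=Q_0,\qquad N_k:=Q_k-Q_{k-1}\quad(k\ge1),\qquad
G_j:=\sum_{k=0}^\infty\ind(Q_k=j)\quad(j\ge1).
\]
Then the joint finite-dimensional distributions of
$(\hatQ_{\bullet:n},\hatN_{\bullet:n},\hatG_{\bullet:n})$ converge as
$n\to\infty$ to those of $(Q_\bullet,N_\bullet,G_\bullet)$. In particular, the
count $N_{M_n:n}$ in the last occupied box converges in distribution to $Q_0$.
\end{theorem}

The earlier proofs rest on the renewal theorem. In \cite{GIR} it gives
convergence of a point process of box boundaries. This is combined with a Poisson
limit for the balls and Skorokhod's representation, and the limit law is then
computed separately. The proof in \cite{PY} uses Hunt's time reversal of Markov
chains \cite{Hunt}, a convergence lemma for reversed chains, and the limit of a
potential function. That limit is equivalent to a result of Gnedin
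\cite[Proposition 5]{G04}, and is obtained from Blackwell's theorem
\cite{Blackwell} and the law of exponential spacings. The appeal to Blackwell's
theorem carries the whole analytic difficulty: Section \ref{sec:blackwell} shows
that this theorem can be deduced from the last sentence of Theorem
\ref{thm:main}.

The proof in Section \ref{sec:proofs} uses none of these results. It follows a
single sequence $a_n$, the probability that the tail counts of $n$ balls end in a
prescribed pattern. Removing the first box gives a recursion for $a_n$, and
removing balls at random shows that $a_n$ changes little when $n$ changes by a
small fraction. These two facts force convergence, by one identity used twice:
once to show that increments vanish, and once to evaluate the limit. The tools
from outside are Poisson thinning, the basic theorems of integration, and the
description of the closed subgroups of $\R$. The limit of the potential function,
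which is an input in \cite{PY}, comes out as a by-product:

\begin{corollary}\label{crl:mean}
Under the same assumptions, $\E\hatG_{m:n}\to1/(m\,\mulog)$ for each $m\ge1$.
\end{corollary}

Several ingredients have precedents. The two removal properties are standard for
this model \cite{G04,GP}. The closest argument is that of Gnedin, Iksanov,
Negadajlov and R\"osler \cite[\S5]{GINR} for the number of empty boxes. They
Poissonize a first-step recursion, quote the key renewal theorem, and return to
fixed $n$ by comparing sample maxima. Lemma \ref{lmm:limit} below is a version of
the key renewal theorem, and no novelty is claimed for its statement. Its proof
shares with Feller's \cite[\S XI.2]{Feller} the use of a group of periods, but
replaces the selection of subsequences and the Choquet--Deny lemma by a quadratic
estimate. Estimates of this type appear as entropy dissipation bounds for
age-structured population equations; see Michel, Mischler and Perthame \cite{MMP}
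and Gwiazda and Wiedemann \cite[\S5]{GW}. The passage from an integral bound to a
pointwise limit is Barb\u{a}lat's lemma \cite{Barbalat}. The point of the present
argument is that removal of balls supplies all the regularity which the quadratic
estimate needs, however singular the law of $H$ may be.

\section{Preliminaries}

\subsection{Tail counts}
For a sample of size $n\ge0$, let $T_b:=\#\{i\le n:X_i>b\}$ for $b=0,1,\ldots$.
Given the factors, each ball which reaches box $b$ passes beyond it with
probability $1-H_b$, independently of the other balls. So $(T_b)$ is a Markov
chain, started at $n$ and eventually absorbed at $0$, with transition
probabilities
\begin{equation}\label{eq:q}
q(n,\ell):=\binom n\ell\E H^{n-\ell}(1-H)^\ell\qquad(0\le\ell\le n).
\end{equation}
For $n\ge1$ it first reaches $0$ at time $M_n$, and
\begin{equation}\label{eq:rev}
\hatQ_{k:n}=T_{M_n-1-k}\quad(k<M_n),\qquad \hatQ_{k:n}=n\quad(k\ge M_n).
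\end{equation}
For $1\le j<n$, the equality $\hatQ_{k:n}=j$ holds iff
$X_{n-j:n}<M_n-k\le X_{n-j+1:n}$. Hence
\begin{equation}\label{eq:gaps}
\hatG_{j:n}=\sum_{k=0}^\infty\ind(\hatQ_{k:n}=j)\qquad(1\le j<n).
\end{equation}

\subsection{The limit chain}
The formulas \eqref{eq:chain} define probability distributions, because
\[
\sum_{m\ge1}\frac{H^m}{m}=\xi,\qquad
\sum_{n\ge\ell}\binom{n-1}{\ell-1}H^{n-\ell}(1-H)^\ell=1 .
\]
The chain $Q_\bullet$ never decreases and $p_{j,j}=\mu_{0,j}<1$ for every $j$, so
$Q_k\to\infty$ almost surely. Comparison of \eqref{eq:chain} and \eqref{eq:q}
gives
\begin{equation}\label{eq:dual}
q(n,0)=\mu_{n,0},\qquad q(n,\ell)=\frac n\ell\,p_{\ell,n}\qquad(1\le\ell\le n).
\end{equation}

\section{Proofs}\label{sec:proofs}

Fix integers $1\le m_0\le\cdots\le m_k$, and put $m:=m_k$. Let $a_n$ be the
probability, for a sample of size $n\ge0$, that
\begin{equation}\label{eq:pattern}
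(T_b,T_{b+1},\ldots,T_{b+k+1})=(m_k,\ldots,m_0,0)\quad\text{for some }b\ge0 .
\end{equation}
There is at most one such $b$, since the final $0$ of the pattern must be the
first zero of the chain. Clearly $a_0=0$, and by \eqref{eq:rev}
\begin{equation}\label{eq:an}
a_n=\P(\hatQ_{i:n}=m_i,\ 0\le i\le k)\qquad(n>m).
\end{equation}
A chain started at $m$ follows the pattern at once with probability
\[
c:=q(m_k,m_{k-1})\cdots q(m_1,m_0)\,q(m_0,0)>0 .
\]
The aim is to show that $a_n\to c/(m\,\mulog)$. This takes two lemmas.

\begin{lemma}\label{lmm:remove}
The probabilities $a_n$ satisfy
\begin{align}
a_n&=c\,\ind(n=m)+\sum_{\ell=0}^n q(n,\ell)\,a_\ell &&(n\ge0),\label{eq:rec}\\
|a_\ell-a_n|&\le(m+1)\,\frac{|\ell-n|}{n} &&(\ell\ge0,\ n\ge1).\label{eq:slow}
\end{align}
\end{lemma}

\begin{proof}
The two terms in \eqref{eq:rec} are the probabilities of the disjoint cases $b=0$
and $b\ge1$ of \eqref{eq:pattern}, by the Markov property.

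For \eqref{eq:slow}, suppose first that $\ell<n$. Mark the $\min(m+1,n)$ balls
with the largest values $X_i$, breaking ties by index. Independently remove
$n-\ell$ balls chosen uniformly at random, which leaves a sample of size $\ell$.
Whether \eqref{eq:pattern} holds depends only on the numbers $\min(T_b,m+1)$.
These count the marked balls beyond box $b$, so they are unchanged unless a marked
ball is removed. That has probability at most $(m+1)(n-\ell)/n$. For $\ell>n$,
exchange $\ell$ and $n$ and use $1/\ell<1/n$.
\end{proof}

\begin{lemma}\label{lmm:limit}
Let $\xi>0$ be non-lattice with finite mean $\mulog$. Let $u:\R\to[0,1]$ be
Lipschitz and integrable on $(-\infty,0]$, and suppose that
$f(t):=u(t)-\E u(t-\xi)$ is integrable on $\R$. Then
\[
\lim_{t\to\infty}u(t)=\frac1{\mulog}\int_\R f(t)\,dt .
\]
\end{lemma}

\begin{proof}
For $v=u$ and for $v=u^2$, Fubini's theorem gives the telescoping identity
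\begin{equation}\label{eq:tele}
\int_{-\infty}^x\bigl[v(t)-\E v(t-\xi)\bigr]\,dt=\E\int_0^\xi v(x-s)\,ds\ \ge\ 0
\qquad(x\in\R).
\end{equation}
Expanding the square and using $\E u(t-\xi)=u(t)-f(t)$ shows that
\[
\E\bigl(u(t)-u(t-\xi)\bigr)^2=2u(t)f(t)-\bigl[u(t)^2-\E u(t-\xi)^2\bigr].
\]
Integrate over $t\le x$, apply \eqref{eq:tele} with $v=u^2$, and let
$x\to\infty$, to obtain
\[
\E\int_\R\bigl(u(t)-u(t-\xi)\bigr)^2\,dt\le2\int_\R|f(t)|\,dt<\infty .
\]
A square integrable Lipschitz function tends to $0$ at infinity, since otherwise
it would be bounded away from $0$ on infinitely many disjoint intervals of equal
length. So $\xi$ belongs almost surely to
\[
\Gamma:=\{s\in\R:\ u(t)-u(t-s)\to0\text{ as }t\to\infty\}.
\]
This set is an additive group, and it is closed because $u$ is Lipschitz. Every
proper closed subgroup of $\R$ lies in some $d\Z$, and $\xi$ is non-lattice, so
$\Gamma=\R$. Now \eqref{eq:tele} with $v=u$ gives
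\[
\int_{-\infty}^x f(t)\,dt-\mulog\,u(x)=\E\int_0^\xi\bigl(u(x-s)-u(x)\bigr)\,ds ,
\]
which tends to $0$ as $x\to\infty$ by dominated convergence, because
$\E\xi<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $t\in\R$ let $\Pi_t$ be a Poisson variable with mean $e^t$, and put
$u(t):=\E a_{\Pi_t}$. Since $a_0=0$, there is the bound
$0\le u(t)\le\min(1,e^t)$. If each of $\Pi_t$ balls is kept independently with
probability $e^{-s}$, the number kept is distributed like $\Pi_{t-s}$. For fixed
$s\ge0$, this thinning and \eqref{eq:slow} give
\[
|u(t)-u(t-s)|\le(m+1)(1-e^{-s})\le(m+1)s .
\]
By \eqref{eq:q}, one step of the tail count chain is the same thinning with
$s=\xi$. So averaging \eqref{eq:rec} over $n=\Pi_t$ gives
\begin{equation}\label{eq:renewal}
u(t)-\E u(t-\xi)=c\,\P(\Pi_t=m)=\frac{c}{m!}\,e^{mt-e^t}.
\end{equation}
The right side has integral $c/m$ over $\R$. Thus $u(t)\to c/(m\,\mulog)$ by
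Lemma \ref{lmm:limit}. By \eqref{eq:slow} again,
\[
|u(\log n)-a_n|\le\frac{m+1}{n}\,\E|\Pi_{\log n}-n|\le\frac{m+1}{\sqrt n},
\]
so $a_n$ has the same limit. When \eqref{eq:dual} is substituted in $c$, the
ratios $m_i/m_{i-1}$ multiply to $m/m_0$. In view of \eqref{eq:an}, therefore,
\begin{equation}\label{eq:local}
\lim_{n\to\infty}\P(\hatQ_{i:n}=m_i,\ 0\le i\le k)=\frac{c}{m\,\mulog}
=\frac{\mu_{m_0,0}}{m_0\,\mulog}\prod_{i=1}^k p_{m_{i-1},m_i},
\end{equation}
and the last expression is $\P(Q_i=m_i,\ 0\le i\le k)$.

To include the counts and gaps, fix $J$, and let $B$ be any condition on those
terms of the three sequences whose indices are at most $J$. Let $B_n$ and
$B_\infty$ be the events that it holds for the sample and for the limit. Take
$k\ge J$ and $n>J$. On the event $(\hatQ_{k:n}>J)$, these terms are determined by
$(\hatQ_{0:n},\ldots,\hatQ_{k:n})$, through differencing and \eqref{eq:gaps}. On
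the event $(Q_k>J)$, the limit terms are the same functions of
$(Q_0,\ldots,Q_k)$. Summing \eqref{eq:local} over the relevant
$(m_0,\ldots,m_k)$ gives, by Fatou's lemma,
\[
\liminf_{n\to\infty}\P(B_n)\ge\P(B_\infty,\ Q_k>J).
\]
The right side tends to $\P(B_\infty)$ as $k\to\infty$, since $Q_k\to\infty$. The
same bound holds for the negation of $B$, so $\P(B_n)\to\P(B_\infty)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crl:mean}]
Summing over the possible values of $b$ in \eqref{eq:pattern} gives
$a_n=c\sum_{b\ge0}\P(T_b=m)$. For $n>m$ this is $c\,\E\hatG_{m:n}$, by
\eqref{eq:rev} and \eqref{eq:gaps}. Now use $a_n\to c/(m\,\mulog)$.
\end{proof}

\section{Further Remarks}

\subsection{Recovering Blackwell's theorem}\label{sec:blackwell}
Let $\xi>0$ be any non-lattice variable with finite mean, and let
$0=S_0<S_1<\cdots$ be a random walk with steps distributed like $\xi$. Take
$H=1-e^{-\xi}$ and $k=0$ above, so that $a_n=\P(N_{M_n:n}=m)$ and $c=\mu_{m,0}$.
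The last sentence of Theorem \ref{thm:main} says that $a_n\to c/(m\,\mulog)$,
whence $u(t)$ has this limit too. Since $u(t)\le\min(1,e^t)$ and $S_j\to\infty$,
iteration of \eqref{eq:renewal} gives
\[
\frac{m!}{c}\,u(t)=\int_0^\infty y^{m-1}\,\nu_t(dy),\qquad\text{where}\quad
\nu_t(dy):=y\,e^{-y}\sum_{j\ge0}\P(e^{t-S_j}\in dy).
\]
As this holds for every $m\ge1$, all moments of $\nu_t$ converge to those of
$e^{-y}\,dy/\mulog$. The exponential law is determined by its moments, so $\nu_t$
converges weakly to this measure. Integrating
$y^{-1}e^{y}\,\ind(e^{-h}\le y<1)$ yields Blackwell's theorem,
\[
\lim_{t\to\infty}\sum_{j\ge0}\P(t<S_j\le t+h)=\frac h{\mulog}\qquad(h>0).
\]
So every proof of Theorem \ref{thm:main} must either quote a result of this
strength or establish one. Here it is established by the proof of Lemma
\ref{lmm:limit}.

\subsection{The case of infinite mean}
Suppose that $\xi$ is non-lattice with $\mulog=\infty$. The proof that
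$\Gamma=\R$ did not use the mean. So for every $L>0$, \eqref{eq:tele} and
\eqref{eq:renewal} give
\[
\frac cm\ge\E\int_0^{\min(\xi,L)}u(x-s)\,ds=u(x)\,\E\min(\xi,L)+o(1)
\qquad(x\to\infty).
\]
Letting $L\to\infty$ shows that $u(x)\to0$, hence $a_n\to0$. With $k=0$ this
recovers the known fact \cite[\S3]{GINR} that the chance of a visit to any fixed
positive state vanishes, so that $N_{M_n:n}\to\infty$ in probability.

\end{document}
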